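\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}

\begin{document}

\title[Global hodograph for a $p$-system of mixed type]
{Periodic solutions of a $p$-system of mixed type and the global
hodograph transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the global $C^2$-solutions of $u_{tt}+(\sigma(u))_{xx}=0$
which are periodic in $x$ and have non-constant mean value, for a wide
class of functions $\sigma$ of mixed type. Genuine non-linearity is
not assumed. For every such solution the hodograph map is a
diffeomorphism of the plane, and a linear ODE decides whether
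solutions depending on $x$ exist. This settles a question of Bialy and
Mironov. The answer is negative for the dispersionless Boussinesq
equation and for Ericksen's cubic, and positive for other functions in
their classes. We also extend their rigidity theorem to the van der
Waals law.
\end{abstract}

\maketitle

\section{Introduction and main results}

The subject of this paper is the equation
\begin{equation}\label{eq}
 u_{tt}+(\sigma(u))_{xx}=0,\qquad u(t,x+1)=u(t,x),
\end{equation}
or, equivalently, the $p$-system
\begin{equation}\label{sys}
 u_t=-v_x,\qquad v_t=(\sigma(u))_x .
\end{equation}
A \emph{solution} will always mean a $C^2$-solution with $u$ periodic
in $x$, defined on the whole cylinder ($t\in\R$) or on the
half-cylinder ($t\ge0$). For each solution there is a constant $C$,
which we call the \emph{drift}, such that
\begin{equation}\label{drift}
 v(t,x+1)=v(t,x)+C,\qquad
 \bar u(t):=\int_0^1u\,dx=\bar u(0)-Ct .
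\end{equation}
The solutions $u=a-Ct$, $v=b+Cx$ will be called \emph{affine}.

For $\sigma=u^2/2$ the system says that $p^3/3+up+v$ is an integral of
the Hamiltonian $p^2/2+u(t,x)$, see \cite{Ko}. Cubic-like functions
$\sigma$ arise in Ericksen's theory of elastic bars \cite{E}. With
these cases in mind, Bialy \cite{B} and Bialy and Mironov \cite{BM}
considered two classes:

\smallskip
Type I: $\sigma''>0$ and $\sigma$ has a minimum.

Type II: $\sigma'>0$ on $(\alpha,\beta)$ and $\sigma'<0$ outside
$[\alpha,\beta]$, while $\sigma''>0$ for $u\le\alpha$ and $\sigma''<0$
for $u\ge\beta$.
\smallskip

They proved for both types that a solution with $C=0$ is constant if it
is defined on the whole cylinder, or on the half-cylinder with
hyperbolic initial values. Three questions are raised in
\cite[Section 1]{BM}. Are there non-affine global solutions with
$C\ne0$, and how can they be classified? What happens in the van der
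Waals model (see \cite{Sl}), where genuine non-linearity fails? Can the
hodograph method \cite{CF} be applied globally? We answer all three.
We know of no earlier answer in the mixed case. For strictly
hyperbolic systems and small periodic data, breakdown without genuine
non-linearity was studied in \cite{KM} and \cite{CD}.

Throughout, $\sigma$ is a $C^\infty$-function on an open interval $J$,
and all zeros of $\sigma'$ have finite order. These zeros are called
\emph{sonic values}. They divide $J$ into \emph{hyperbolic phases},
where $\sigma'<0$, and \emph{elliptic phases}, where $\sigma'>0$. Put
$$
 c(u)=\sqrt{\max(-\sigma'(u),0)} .
$$
We shall use the following condition at infinity.

\begin{itemize}
\item[(H)] $J=\R$, and there is $\delta>0$ such that
$|\sigma'(u)|\ge\delta$ for large $|u|$. If $\sigma'$ is positive near
both $+\infty$ and $-\infty$, then moreover $\sigma'(u)\ge|u|^\delta$
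for large $|u|$.
\end{itemize}

It holds for types I and II and for all non-linear polynomials, and it
allows any finite number of phases and any inflection points. Time
reversal changes the sign of $C$, so on the whole cylinder a non-zero
drift may be taken positive. Our main result is the following
classification.

\begin{theorem}\label{main}
Assume {\rm(H)}, and that $\sigma'$ is not everywhere negative. For
$C>0$ let $\mathcal T_C$ be the convex set of functions
$T\in C^2(\R^2)$, $C$-periodic in $v$, such that
\begin{equation}\label{T}
 T_{uu}+\sigma'(u)T_{vv}=0,\qquad \int_0^CT_u\,dv=-1,\qquad
 -T_u>c(u)\,|T_v| .
\end{equation}
Given $T\in\mathcal T_C$, define $X$ up to a constant by
\begin{equation}\label{X}
 X_u=\sigma'(u)T_v,\qquad X_v=-T_u .
\end{equation}
Then $(u,v)\mapsto(t,x)=(T,X)$ is a diffeomorphism of $\R^2$, and its
inverse is a solution on the whole cylinder with drift $C$.
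Conversely, every solution on the whole cylinder with drift $C$ is
obtained in this way.
\end{theorem}

In particular the hodograph map of a global solution has no
singularities, not even on the sonic lines. The existence question is
now reduced to the linear equation
\begin{equation}\label{ode}
 \varphi''=\kappa^2\sigma'(u)\,\varphi .
\end{equation}

\begin{theorem}\label{criterion}
Let $\sigma$ be as in Theorem \ref{main} and let $C\ne0$. A non-affine
solution on the whole cylinder with drift $C$ exists if and only if,
for $\kappa=2\pi n/C$ with some integer $n\ne0$, equation \eqref{ode}
has a solution $\varphi\not\equiv0$ with
$\sup_\R(|\varphi'|+c|\varphi|)<\infty$.
\end{theorem}

If the sound speed $c$ tends to infinity in a regular way, rigidity
holds already on the half-cylinder, whatever the type of the initial
values.

\begin{theorem}\label{half}
Assume {\rm(H)} and $\sigma'(u)\to-\infty$ as $u\to-\infty$. Suppose
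that near $-\infty$ we have $\sigma''\ge0$ and $(1/c)''$ is absolutely
integrable. Then every solution on the half-cylinder with $C>0$ is
affine.
\end{theorem}

For zero drift we remove the convexity assumptions of \cite{B,BM} as
follows.

\begin{theorem}\label{zero}
Assume that $J\ne\R$ or that {\rm(H)} holds. Let $(u,v)$ be a
non-constant solution with $C=0$, defined on the whole cylinder, or on
the half-cylinder with $\sigma'(u(0,x))\le0$ for all $x$. Then the
range of $u$ is a compact interval inside one hyperbolic phase. Either
$\sigma$ is affine on a subinterval of this range, or $\sigma''$
changes sign in it at least twice.
\end{theorem}

For the models mentioned above this gives:

\begin{corollary}\label{cor}
Consider solutions on the whole cylinder.

{\rm(a)} If $\sigma$ is a polynomial and $\sigma'$ is unbounded below,
then all solutions with $C\ne0$ are affine. If moreover the degree is
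$2$ or $3$, as for $u^2/2$ and $u-u^3$, then $u=a-Ct$ are the only
solutions of \eqref{eq}.

{\rm(b)} If $\sigma$ is of type I or II and $\sigma'$ is bounded
below, as for $\sqrt{1+u^2}$, then non-affine solutions exist for
every $C\ne0$.

{\rm(c)} For the van der Waals law $\sigma(u)=A/(u-b)-a/u^2$ on
$J=(b,\infty)$, with $a,b>0$ and $0<A\le 8a/(27b)$ (that is, at or
below the critical temperature), all solutions are constant.
\end{corollary}

Let us comment on the hypotheses.

1. By \eqref{drift}, a bounded $u$ has zero drift. So for smooth
$\sigma$ Theorem \ref{zero} contains all four theorems stated in the
introduction of \cite{BM}.

2. The linear equations $\sigma=u$ and $\sigma=-u$ show that in
Theorem \ref{main} one can omit neither the second part of (H) nor the
assumption that $\sigma'$ is not everywhere negative. We do not know
whether the second part of (H) is needed when a hyperbolic phase is
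present.

3. Examples \ref{ex1} and \ref{ex2} show that the hypothesis on
$\sigma'$ in Corollary \ref{cor}(a) and the integrability condition in
Theorem \ref{half} cannot be omitted. We do not decide which phases
with two or more inflection points carry non-constant solutions with
$C=0$.

From \cite{B,BM} we borrow the use of Lax's Riccati equation \cite{L}
near a sonic value, the idea of intersecting integer translates of
characteristics, and the convexity argument in elliptic phases. The
new steps are to prove that the hodograph map is proper and then to
use its degree.

Section 2 derives Theorem \ref{criterion} and the Corollary from the
other theorems. Section 3 contains preliminaries, and Section 4 the
lemmas which give properness. Theorems \ref{main}, \ref{half} and
\ref{zero} are proved in Sections 5, 6 and 7. The letter $K$ denotes
various positive constants.

\section{Reduction of Theorem \ref{criterion} and Corollary \ref{cor}
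to the other theorems}

If $T$ is $C$-periodic in $v$ and $T_{uu}+\sigma'T_{vv}=0$, then its
Fourier coefficients
$$
 \varphi_n(u)=\frac1C\int_0^CT(u,v)e^{-i\kappa_nv}\,dv,\qquad
 \kappa_n=\frac{2\pi n}{C},
$$
solve \eqref{ode} with $\kappa=\kappa_n$. We recall two elementary
facts about this equation (see \cite{H} for the general theory). In a
hyperbolic phase,
\begin{equation}\label{energy}
 e:=|\varphi'|^2+\kappa^2c^2|\varphi|^2\quad\text{satisfies}\quad
 e'=2\kappa^2cc'|\varphi|^2 .
\end{equation}
If $\sigma'\ge\delta$ on $[u_0,\infty)$ and $\kappa\ne0$, there is a
\emph{decaying} solution, which on this half-line is positive,
decreasing and convex, with
\begin{equation}\label{decay}
 \varphi(u)\le\varphi(u_0)\,e^{-|\kappa|\sqrt\delta\,(u-u_0)} .
\end{equation}
All solutions not proportional to it grow at least exponentially. The
same holds at $-\infty$ if $\sigma'\ge\delta$ there.

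\begin{proof}[Proof of Theorem \ref{criterion}]
Let $C>0$. For $T\in\mathcal T_C$, \eqref{T} gives
\begin{equation}\label{bounds}
 |\varphi_n'|\le1/C,\qquad |\kappa_n|\,c\,|\varphi_n|\le1/C .
\end{equation}
The corresponding solution is affine exactly when $\varphi_n\equiv0$
for all $n\ne0$. So the condition is necessary. If it holds, we may
take $\varphi$ real, and then
$T=-u/C+\varepsilon\varphi(u)\cos\kappa v$ lies in $\mathcal T_C$ for
small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) By the symmetries listed in Section 3 we may assume that
$\sigma'\to-\infty$ at $-\infty$ and $C\ge0$. We have
$(1/c)''=O(u^{-2})$ at $-\infty$. If $C>0$, apply Theorem \ref{half}
to every half-cylinder $t\ge t_0$. If $C=0$ and the degree is $2$ or
$3$, apply Theorem \ref{zero}.

(b) Near a hyperbolic end of $\R$ the function $c$ is monotone and has
a finite positive limit. Since $|e'|\le2|c'/c|\,e$, the energy of every
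solution of \eqref{ode} is bounded there. For type II any non-zero
solution therefore satisfies the criterion. For type I take the
solution decaying at $+\infty$.

(c) Since $u>b$, \eqref{drift} gives $C=0$. The equation $\sigma''=0$
reads $u^4/(u-b)^3=3a/A$. Its left side decreases on $(b,4b)$ and
increases afterwards, so there are at most two roots. For
$A<8a/(27b)$ one root lies in the elliptic phase, by Rolle's theorem.
For $A=8a/(27b)$ one root is the sonic value $3b$. Theorem \ref{zero}
applies.
\end{proof}

\begin{example}\label{ex1}
For $\sigma=u^3/3-u$ and $C=2\pi$ the criterion holds with
$\kappa=1$ and $\varphi=e^{-u^2/2}$.
\end{example}

\begin{example}\label{ex2}
There is $\sigma$ of type I with $\sigma'(-\infty)=-\infty$ which has
non-affine global solutions with $C=2\pi$. Put $\kappa=1$. In a
hyperbolic phase use the Pr\"ufer variables
$c\varphi=\sqrt e\sin\theta$, $\varphi'=-\sqrt e\cos\theta$, and let
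$ds=-c\,du$, $h=(\log c)_s$. Equation \eqref{ode} becomes
$$
 \theta_s=1+h\sin\theta\cos\theta,\qquad (\log e)_s=2h\sin^2\theta .
$$
For $u\ge-1$ take $\sigma=u^2/2$ and the decaying solution $\varphi$;
at $u=-1$ we have $h=1/2$. Continue smoothly by prescribing $h$ as a
function of $\theta$, with $0<h<1$ and
$h=(4\theta)^{-1}\exp(-\log^2\theta\,\sin^2\theta)$ for large
$\theta$. Then $1/2\le\theta_s\le3/2$. The integrals of $h$ and of
$h\sin^2\theta$ over $[j\pi,(j+1)\pi]$ have the orders
$1/(j\log j)$ and $1/(j\log^3j)$. Hence $c$ increases to infinity and
$e$ stays bounded. Finally $c\le K\sqrt\theta$, so $\int ds/c=\infty$
and $\sigma$ is defined on all of $\R$.
\end{example}

\section{Preliminaries on the hyperbolic and elliptic regions}

The system has three symmetries. Time reversal
$(t,v)\mapsto(-t,-v)$ changes the sign of $C$. The reflection
$(x,v)\mapsto(-x,-v)$ keeps $C$ and exchanges the two families of
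characteristics. The change $(u,v)\mapsto(-u,-v)$, with $\sigma(u)$
replaced by $-\sigma(-u)$, changes the sign of $C$ and exchanges the
ends of $J$.

The \emph{hodograph map} $\Phi:(t,x)\mapsto(u,v)$ has Jacobian $-D$,
where
$$
 D=v_x^2+\sigma'(u)u_x^2=u_t^2+\sigma'(u)u_x^2 .
$$
At a point where $u$ has an elliptic value, $D>0$ unless $\nabla u=0$.
As in \cite{B,BM}, integration by parts shows that
$E(t)=\int_0^1f(u)\,dx$ satisfies
\begin{equation}\label{E}
 \ddot E=\int_0^1f''(u)\,D\,dx .
\end{equation}
Call a smooth convex $f\ge0$ a \emph{test function} if $f''$ has
compact support in an elliptic phase. Then $E$ is convex. If it is
bounded along a sequence $t_j\to+\infty$, it is non-increasing.

Let $q$ be a primitive of $c$, and put
$$
 r_\pm=v\pm q(u),\qquad p_\pm=(r_\pm)_x=v_x\pm cu_x .
$$
Wherever $\sigma'(u)\le0$ we have $(r_\pm)_t\pm c\,(r_\pm)_x=0$ and
$D=p_+p_-$. A \emph{$\pm$characteristic} in a hyperbolic phase $I$ is
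a maximal solution of $\dot x=\pm c(u)$ in $u^{-1}(I)$; we draw these
curves in the plane. If a characteristic ends at a finite time inside
the domain, it converges to a point where $u$ is a sonic endpoint of
$I$. Along a $\pm$characteristic $r_\pm$ is constant,
$\dot u=-p_\mp$, and $\dot p_\pm=\mp c_xp_\pm$, where
$c_x=c'(p_+-p_-)/(2c)$. This gives Lax's equation
\begin{equation}\label{R}
 \dot z=-kz^2,\qquad z=\sqrt c\;p_\pm,\qquad
 k=-\frac{\sigma''}{4c^{5/2}} .
\end{equation}
The sign of $p_\pm$ is constant along a $\pm$characteristic.
Accordingly we call the characteristic \emph{positive},
\emph{negative} or \emph{neutral}.

In the absence of elliptic values, characteristics can be continued
through sonic points.

\begin{lemma}\label{weak}
Suppose $\sigma'(u)\le0$ on a relatively open subset of the domain.
There the equation $\dot x=\pm c(u)$ has a locally bi-Lipschitz flow
which preserves $r_\pm$. If $p_\pm=0$ at one point of a trajectory,
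then on this trajectory $c$ vanishes either identically or nowhere.
\end{lemma}

\begin{proof}
The function $g=-\sigma'(u)\ge0$ is $C^2$, so locally $g_x^2\le Kg$
(Glaeser's inequality \cite{G}). Thus $c=\sqrt g$ is locally Lipschitz
in $x$, which gives the first claim. Since $r_\pm$ is $C^1$ and is
transported by bi-Lipschitz maps, $p_\pm=0$ on the whole trajectory.
Where $c>0$ we then have $\dot c=-c'p_\mp=\pm2c\,c_x$. So locally
$|\dot c|\le Kc$, and $c$ cannot reach zero in either direction.
\end{proof}

\section{The key lemmas}

The first lemma is a variant of \cite[Lemma 4.1]{BM}. We orient
positive characteristics forward in time and negative ones backward.

\begin{lemma}\label{oneway}
Along an oriented characteristic in a phase $I$, the function $u$
cannot tend to a sonic upper endpoint of $I$ in the direction of the
orientation, nor to a sonic lower endpoint in the opposite direction.
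This holds for finite and for infinite limiting times.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider a positive characteristic along
which $u$ tends to the upper endpoint $\alpha$ as $t\nearrow t_*$.
Since $\alpha$ is a zero of finite order, $k\to-\infty$. By \eqref{R}
the positive function $1/z$ has derivative $k$. Hence $t_*$ is finite,
and $z$ increases near $t_*$. But $p_\pm$ is bounded up to a finite
time and $c\to0$, so $z\to0$. This is a contradiction.
\end{proof}

\begin{lemma}\label{max}
Let $(-\infty,\alpha)$ be a hyperbolic phase, and let $\Omega\subset\R^2$
be a compact set in the interior of the domain. If $u<\alpha$ on
$\partial\Omega$, then $u<\alpha$ on $\Omega$.
\end{lemma}

\begin{proof}
Let $f$ be a test function vanishing for $u\le\alpha$. On $\Omega$ the
form $f'(u)\,dv$ vanishes near the boundary, so
$\iint_\Omega f''(u)D\,dt\,dx=0$. Therefore $\nabla u=0$ at all points
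of $\Omega$ with elliptic values. The subset of $\Omega$ where $u$
takes a given elliptic value is thus open in the plane and compact, so
it is empty. Hence Lemma \ref{weak} applies near $\Omega$.

Suppose $\max_\Omega u\ge\alpha$. At a maximum point $\nabla u=0$, so
$p_+=0$. The trajectory of $\dot x=c$ from this point to
$\partial\Omega$ contains a point with $u=\alpha$, where $c=0$, and
ends at a point with $c>0$. This contradicts Lemma \ref{weak}.
\end{proof}

\begin{lemma}\label{escape}
Assume {\rm(H)} and $\sigma'<0$ near $-\infty$. If $u$ is unbounded
below on the half-cylinder, then $C>0$, and $u\to-\infty$ uniformly in
$x$ as $t\to+\infty$.
\end{lemma}

\begin{proof}
Let $I=(-\infty,\alpha)$, $\alpha\le+\infty$, be the lowest phase, and
let $U=u^{-1}(I)$.

Suppose $p_-\le0$ on $U$. Then $u$ is non-decreasing along
$+$characteristics in $U$, so each of them can be followed back to
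$t=0$, and $u\ge\min u(0,\cdot)$ on $U$. This is excluded. The same
applies to $p_+$. So $U$ contains positive characteristics
$\gamma_\pm:x=x_\pm(t)$ of both families. By Lemma \ref{oneway} both
are defined on some half-line $t\ge t_0$.

We claim that the increasing function $x_+-x_-$ tends to infinity.
Otherwise we may translate $\gamma_-$ by an integer so that $x_+<x_-$
for all $t\ge t_0$. Let $S$ be the open set of times $t>t_0$ at which
$p_-<0$ on $\gamma_+$. For $t\in S$ the $-$characteristic through
$\gamma_+(t)$ is negative, so by Lemma \ref{oneway} it extends back to
time $t_0$. It cannot cross $\gamma_-$, hence it arrives at a point
$\xi(t)\in[x_+(t_0),x_-(t_0)]$. The map $\xi$ is $C^1$ and injective,
and $r_-(\gamma_+(t))=r_-(t_0,\xi(t))$. Consequently
$$
 \int_S\Big|\frac d{dt}\,r_-(\gamma_+(t))\Big|\,dt\le
 \int_{x_+(t_0)}^{x_-(t_0)}|p_-(t_0,x)|\,dx<\infty .
$$
Outside $S$ this derivative, which equals $2cp_-$, is non-negative. So
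$r_-$ has a limit along $\gamma_+$, possibly infinite. As
$2q(u)=r_+-r_-$, the function $u$ also has a limit, in
$[-\infty,\alpha]$. Now $\int^\infty c\,dt<\infty$ along $\gamma_+$,
so by (H) this limit is $\alpha$ and $\alpha$ is finite. This
contradicts Lemma \ref{oneway} and proves the claim.

The functions $x-x_+(t)$ and $x-x_-(t)$ are therefore coordinates
which map $\{t>t_0\}$ onto a half-plane. The lines on which one of
them is an integer are translates of $\gamma_\pm$, so they lie in $U$.
By Lemma \ref{max}, every closed square of this integer grid which is
contained in the half-plane lies in $U$. Thus $U$ contains
$\{t\ge t_1\}$ for some $t_1$.

Follow the two characteristics from a point $(t,x)$, $t\ge t_1$, back
to points $(t_1,\xi_\pm)$. They cannot cross the translates of
$\gamma_\pm$, so $\xi_--\xi_+=x_+(t)-x_-(t)+O(1)$. Also
$r_\pm(t_1,\xi)=C\xi+O(1)$. Hence, uniformly in $t$ and $x$,
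$$
 2q(u(t,x))=-C\,\big(x_+(t)-x_-(t)\big)+O(1).
$$
Since $q(-\infty)=-\infty$, both assertions follow.
\end{proof}

\begin{lemma}\label{mass}
Assume {\rm(H)}. For a solution on the half-cylinder with $C\ge0$, the
integral $\int_0^1\max(u,0)\,dx$ is bounded along some sequence
$t_j\to+\infty$.
\end{lemma}

\begin{proof}
If $\sigma'<0$ near $+\infty$, then $u$ is bounded above, by Lemma
\ref{escape} and symmetry. Let $\sigma'<0$ near $-\infty$. For $C>0$
we have $\bar u\to-\infty$, so $u\to-\infty$ uniformly. For $C=0$ the
function $u$ is bounded below and has constant mean. In all these
cases the assertion holds.

In the remaining case $\sigma'(u)\ge|u|^\delta-K$ on $\R$, and we use
an argument in the spirit of \cite{KLP}. For some $\varepsilon>0$ and
all $a,b$,
$$
 2(a-b)(\sigma(a)-\sigma(b))\ge\varepsilon|a-b|^{2+\delta}-K .
$$
Let $w(t,\cdot)$ be the primitive of $u-\bar u$ with zero mean, and
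let $N(t)=\int_0^1w^2dx$. Then $w_{tt}=-(\sigma(u))_x$, so
\begin{align*}
 \ddot N&\ge2\int_0^1(u-\bar u)(\sigma(u)-\sigma(\bar u))\,dx\\
 &\ge\varepsilon\int_0^1|u-\bar u|^{2+\delta}dx-K
 \ge\varepsilon N^{1+\delta/2}-K .
\end{align*}
If $N$ were unbounded, it would at some time be large with $\dot N>0$,
and would blow up in finite time. So $N$ is bounded, and
$\ddot N(t_j)\le1$ for some $t_j\to+\infty$. Along this sequence
$\int_0^1|u-\bar u|\,dx$ is bounded. It remains to note that
$\bar u(t)\le\bar u(0)$.
\end{proof}

\begin{lemma}\label{proper}
Assume {\rm(H)}. For a solution on the whole cylinder with $C>0$, we
have $u\to\mp\infty$ uniformly in $x$ as $t\to\pm\infty$.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider $t\to+\infty$. By Lemma
\ref{escape} we may assume $\sigma'>0$ near $-\infty$. Take any $m$
with $\sigma'>0$ on $(-\infty,m+2]$. Let $f$ be a test function
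vanishing for $u\le m$, with $f''>0$ exactly on $(m,m+1)$. By Lemma
\ref{mass}, $E$ is non-increasing, so $\int_0^\infty\ddot E\,dt<\infty$.

For large $t$ the function $u(t,\cdot)$ takes values below $m$. If it
also reaches $m+1$, then \eqref{E} and the Cauchy--Schwarz inequality
give
$$
 \ddot E(t)\ge\Big(\int_m^{m+1}\sqrt{f''\sigma'}\,du\Big)^2 .
$$
Hence $u(t_1,\cdot)<m+1$ for some $t_1>0$. The integral of the test
function $f(u-1)$ is also non-increasing, and it vanishes at $t_1$. So
$u\le m+1$ for all $t\ge t_1$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let first $T\in\mathcal T_C$. Then $X(u,v+C)=X(u,v)+1$, and the
Jacobian of $(T,X)$ equals $-(T_u^2+\sigma'T_v^2)<0$. The mean of $T$
in $v$ is $\mathrm{const}-u/C$, and $T$ differs from it by a bounded
function. Near a hyperbolic end of the $u$-axis this follows from
$\int_0^C|T_v|\,dv\le1/c$. Near an elliptic end it follows from
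\eqref{decay}, because by \eqref{bounds} each $\varphi_n$, $n\ne0$, is
a multiple of the decaying solution. Thus $(T,X)$ is a proper local
diffeomorphism of the plane, hence a diffeomorphism. Inverting the
Jacobi matrix turns \eqref{X} into \eqref{sys}.

Conversely, let $(u,v)$ be a solution on the whole cylinder with drift
$C>0$. By Lemma \ref{proper} and \eqref{drift}, the linear homotopy
from $\Phi$ to the map $(t,x)\mapsto(-Ct,Cx)$ is proper. So for every
regular value $(a,b)$ of $\Phi$,
\begin{equation}\label{degree}
 \sum_{\Phi(P)=(a,b)}\operatorname{sign}D(P)=1 .
\end{equation}

\subsection*{Hyperbolic part}
Fix a hyperbolic phase $I$. Since $I\ne\R$, Lemma \ref{proper} shows
that every characteristic in $I$ ends at a finite time in at least one
direction, and in both directions if $I$ is bounded. We prove in three
steps that $p_\pm>0$ on $u^{-1}(I)$.

\smallskip
\emph{Step 1: $D\ge0$.} Fix a sonic endpoint $\alpha$ of $I$. Every
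non-neutral characteristic in $I$ has an end at which $u=\alpha$. This
is clear if $I$ is a half-line, and follows from Lemma \ref{oneway} if
$I$ is bounded.

Since $v$ is $C^2$, Sard's theorem shows that almost every $b$ is a
regular value of $v$. Where $u=\alpha$ we have $v_t=0$ and
$D=|\nabla v|^2$. So for such $b$ all preimages of $(\alpha,b)$ have
$D>0$. By \eqref{degree} there is exactly one preimage $P$, and $\Phi$
is a diffeomorphism near $P$. A non-neutral $+$characteristic in $I$
with $r_+=b+q(\alpha)$ must have an end at $P$, and near $P$ it is the
preimage of the arc $\{v+q(u)=b+q(\alpha),\ u\in I\}$. Hence there is
at most one such characteristic. The same holds for the other family.

It follows that almost every point of $I\times\R$ is a regular value
of $\Phi$ whose invariants $r_+$ and $r_-$ are each carried by at most
one non-neutral characteristic of the corresponding family in $I$.
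Each preimage of this point lies on both curves, because $p_+p_-=D\ne0$
there. Characteristics of different families meet at most once in the
plane. So the preimage is unique, and $D>0$ there by \eqref{degree}. If
$D$ were negative somewhere in $u^{-1}(I)$, an open set of values would
have a preimage with $D<0$. Thus $D\ge0$.

\smallskip
\emph{Step 2: $p_\pm\ge0$.} By Step 1, $|v_x|\ge c|u_x|$, so we have
to show that $v_x\ge0$. Let $m\in I$ be a regular value of $u$. On the
level set $u=m$ we then have $u_t=-v_x\ne0$. This set is compact on the
cylinder, so in the plane each of its components is the graph of a
bounded function $t=\tau(x)$, $x\in\R$. Along it
\begin{equation}\label{graph}
 \frac{d}{dx}\,v(\tau(x),x)=\frac D{v_x} .
\end{equation}
As $v-Cx$ is bounded on the graph and $C>0$, we conclude that $v_x>0$
on it. If $v_x<0$ at some point of $u^{-1}(I)$, then $u_t\ne0$ there,
and by Sard's theorem $u$ takes regular values arbitrarily near this
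point. This contradicts what we have just proved.

\smallskip
\emph{Step 3: there are no neutral characteristics.} Suppose that
$\gamma$ is a neutral $+$characteristic. It has an end $P$ at a finite
time, where $u$ takes a sonic value $\alpha$. By Step 2, $p_+$ has a
minimum at each point of $\gamma$. Hence on $\gamma$
\begin{equation}\label{second}
 v_x+cu_x=0,\qquad v_{xx}+cu_{xx}+c'u_x^2=0 .
\end{equation}
It follows that $\dot u=2cu_x$ and
$\frac d{dt}u_x=2cu_{xx}+c'u_x^2$ along $\gamma$. For $y=\sqrt c$ and
$w=u_x/\sqrt c$ this gives
$$
 \dot y=-\tfrac12\sigma''(u)\,w,\qquad \dot w=2u_{xx}\,y .
$$
This is a linear system with coefficients bounded up to $P$. Since
$y>0$ on $\gamma$ and $y\to0$ at $P$, the function $w$ tends to a limit
$w_0\ne0$.

If $\sigma''(\alpha)=0$, then $\alpha$ is a zero of $\sigma'$ of finite
order at least $2$. So $|\sigma''|\le Kc=Ky^2$ near $\alpha$ in $I$,
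and $y$ cannot reach zero. Therefore $\sigma''(\alpha)\ne0$. Passing to
the limit in $u_x=wy$ and \eqref{second}, we find at $P$
$$
 u_x=0,\qquad u_t=-v_x=0,\qquad
 \mu:=v_{xx}=\tfrac12\sigma''(\alpha)w_0^2\ne0 .
$$
Also $v_{xt}=-u_{tt}=\sigma'u_{xx}+\sigma''u_x^2=0$ at $P$. Placing the
origin at $P$, we get
$$
 u-\alpha=-\mu tx+\tfrac12u_{xx}(P)x^2+o(t^2+x^2),\qquad
 v_x=\mu x+o(|t|+|x|).
$$
Choose $x$ with $\mu x<0$. Then choose $t$ so that the quadratic form
above has the sign which $u-\alpha$ has on $I$. On the ray through
$(t,x)$, near $P$, we have $u\in I$ and $v_x<0$. This contradicts
Step 2. The other family is treated by reflection.

\subsection*{Sonic lines and elliptic part}
We now know that $D\ge0$ on the whole plane. By \eqref{degree}, every
regular value $(u,v)$ has exactly one preimage $(T,X)$. Since $\Phi$ is
proper, the regular values form an open set of full measure, and $T,X$
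are bounded on bounded sets. The functions $T$ and $X-v/C$ are
$C$-periodic in $v$.

For $\zeta\in C_0^\infty(\R^2)$ the function $Z=\zeta\circ\Phi$ has
compact support. Changing variables and integrating by parts, we obtain
\begin{align*}
 \iint(T\zeta_u+X\zeta_v)\,du\,dv
 &=-\iint(t\,dZ\wedge dv+x\,du\wedge dZ)\\
 &=\iint Z\,(v_x+u_t)\,dt\,dx=0,\\
 \iint(X\zeta_u-\sigma'T\zeta_v)\,du\,dv
 &=-\iint(x\,dZ\wedge dv-t\,d\sigma(u)\wedge dZ)\\
 &=\iint Z\,\big((\sigma(u))_x-v_t\big)\,dt\,dx=0 .
\end{align*}
So \eqref{X} and the equation $T_{uu}+\sigma'T_{vv}=0$ hold in the sense
of distributions. We show that $(T,X)$ agrees almost everywhere with a
$C^1$-map. Over a hyperbolic phase all values are regular, and $(T,X)$
is $C^2$. Over an elliptic phase it is smooth by elliptic regularity.
For a sonic value $\alpha$ there are two cases.

\smallskip
\emph{Case 1: $\alpha$ is an endpoint of a hyperbolic phase $I$.}
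Choose $u_0\in I$ so that $c$ is monotone between $u_0$ and $\alpha$.
By \eqref{energy} the energy $e_n$ of $\varphi_n$ does not increase as
$u$ goes from $u_0$ to $\alpha$. Since $T$ is $C^2$ near $u=u_0$, we
have $\sum n^2e_n(u_0)<\infty$. Therefore, between $u_0$ and $\alpha$,
$$
 |T_u|\le\sum_n\sqrt{e_n(u_0)}<\infty,\qquad
 1/D=T_u^2-c^2T_v^2\le K .
$$
By properness, every point $(\alpha,b)$ thus has a preimage with
$D\ge1/K$. The local inverse of $\Phi$ at this preimage agrees with
$(T,X)$ almost everywhere near $(\alpha,b)$.

\smallskip
\emph{Case 2: both adjacent phases are elliptic.} Take
$u_0<\alpha<u_1$ in these phases. By \eqref{ode} the function
$\operatorname{Re}(\bar\varphi_n\varphi_n')$ is non-decreasing on
$[u_0,u_1]$. The derivatives of $|\varphi_n|^2$ and $|\varphi_n'|^2$
are non-negative multiples of it. So $|\varphi_n|$ and $|\varphi_n'|$
attain their maxima at $u_0$ or $u_1$, where they decay faster than any
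power of $|n|$. Using \eqref{ode} for higher derivatives, we see that
$T$ is smooth in this strip. By \eqref{X}, so is $X$.

\smallskip
We have obtained a $C^1$-map $\Psi=(T,X)$ with
$\Phi\circ\Psi=\mathrm{id}$. It is a local diffeomorphism, so its image
is open. The image equals $\{P:\Psi(\Phi(P))=P\}$, so it is also
closed. Hence $\Phi$ is a diffeomorphism, $D>0$ everywhere, and $\Psi$
is $C^2$. The integral condition in \eqref{T} follows from \eqref{X}.

It remains to prove the inequality in \eqref{T}. We have
$\rho:=-T_u=v_x/D$ and $T_v=u_x/D$. So the inequality holds over the
hyperbolic phases, where $p_\pm>0$. Over their endpoints $\rho\ge0$ by
continuity, and $\rho^2=1/D>0$. Consider finally the interior $I'$ of a
maximal interval on which $\sigma'\ge0$. Over its finite endpoints
$\rho>0$. At an infinite end $\rho\to1/C$ uniformly. Indeed, there $T$
is bounded on one side by Lemma \ref{proper}, and its mean is linear in
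$u$. So $\varphi_n=O(|u|)$, and each $\varphi_n$, $n\ne0$, is a multiple
of the decaying solution. Then $|\varphi_n'|$ decreases to zero, and
$\sum_{n\ne0}|\varphi_n'|\to0$ by dominated convergence.

Thus for small $\varepsilon>0$ the set $\{\rho\le\varepsilon\}$ is
compact in the annulus $I'\times\R/C\Z$, on which $T$ is smooth. Take a
smooth $G$ with $G=0$ on $[\varepsilon,\infty)$ and $G'>0$ on
$(-\infty,\varepsilon)$. Integration over the annulus gives
$$
 0=\iint d\big(G(\rho)\,dT_v\big)
 =\iint G'(\rho)\,\big(\sigma'T_{vv}^2+\rho_v^2\big)\,du\,dv .
$$
So $\rho_v=0$ wherever $\rho<\varepsilon$. If $\rho\le0$ at some point,
then $\rho$ is constant on the circle $u=\mathrm{const}$ through that
point, although its mean is $1/C$. Hence $\rho>0$, and Theorem
\ref{main} is proved. \qed

\section{Proof of Theorem \ref{half}}

We begin with the classical Liouville--Green estimate: for
$\kappa\ne0$ all solutions of \eqref{ode} tend to zero at $-\infty$. To
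see this, put $h=(1/c)'$. It has a limit at $-\infty$, which is zero
because $1/c\to0$. For real $\varphi$ let $F=e/c-h\varphi\varphi'$.
Since $|\varphi\varphi'|\le e/(2|\kappa|c)$, the function $F$ is
comparable to $e/c$ near $-\infty$. Also $F'=-h'\varphi\varphi'$, so
$|F'|\le K|h'|F$. Therefore $F$ is bounded, and $\varphi^2\le K/c\to0$.

By Lemma \ref{escape}, $u\to-\infty$ uniformly as $t\to+\infty$. Choose
$t_1$ so that $c(u)>0$ and $c'(u)\le0$ for $t\ge t_1$. Let $x(t;\xi)$
be the $\pm$characteristic issuing from $(t_1,\xi)$. Then
$$
 \frac d{dt}\log x_\xi=\pm c_x=\frac{\dot c}{2c}+\frac{c'p_\pm}{2c} .
$$
On a negative characteristic the last term is non-negative, so
$x_\xi\to\infty$. But $\int_0^1x_\xi\,d\xi=1$ for all $t$. By Fatou's
lemma the open set of negative characteristics is empty. So
$v_x\ge c|u_x|$ for $t\ge t_1$.

Let $m$ be a regular value of $u$ below its minimum over
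$0\le t\le t_1$. On the level set $u=m$ we have $u_t<0$, so this set is
the graph of a periodic function $t=\tau(x)$. By \eqref{graph} the
function $V(x)=v(\tau(x),x)$ is non-decreasing.

Let $\kappa=2\pi n/C$, $n\ne0$, and let $\varphi$ solve \eqref{ode}.
By \eqref{sys},
$$
 e^{i\kappa v}\Big(\varphi(u)\,dx-\frac{\varphi'(u)}{i\kappa}\,dt\Big)
$$
is a closed form on the cylinder. Its integral over the circle
$t=\mathrm{const}$ tends to zero as $t\to+\infty$, so its integral over
the graph vanishes. The values $\varphi(m)$ and $\varphi'(m)$ are
arbitrary. Hence for all $n\ne0$
$$
 \int_0^1e^{2\pi inV/C}dx=0,\qquad
 \int_0^1e^{2\pi inV/C}\,\tau'(x)\,dx=0 .
$$
The first equalities say that the monotone circle map $V/C$, which has
degree one, preserves Lebesgue measure. So $V=Cx+\mathrm{const}$. The
second ones then show that the periodic function $\tau$ is constant.

Consider the set of times $t>0$ at which both $u$ and $v-Cx$ are
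independent of $x$. It is closed in $(0,\infty)$, and we have shown that
it is not empty. Let $t_*$ belong to it, with $u(t_*,\cdot)=a$. On this
circle $D=C^2$, so $\Phi$ maps a neighborhood of it diffeomorphically
onto a neighborhood of the circle $u=a$ in $\R\times\R/C\Z$. The
inverse satisfies \eqref{X}, with $T=t_*$ and $T_u=-1/C$ on $u=a$. By
uniqueness for \eqref{ode}, $\varphi_n\equiv0$ for $n\ne0$, so the
solution is affine near $t_*$. The set is therefore open as well, and
the theorem follows. \qed

\section{The case of zero drift}

We prove Theorem \ref{zero} in four steps.

\smallskip
\emph{Step 1: $u$ takes no elliptic values.} The mean $\bar u$ is
constant, so $\int_0^1|u|\,dx$ is bounded along a sequence
$t_j\to+\infty$. This is clear if $J\ne\R$, and otherwise follows from
Lemma \ref{mass}. Thus $E$ is non-increasing for every test function.
On the whole cylinder time reversal shows that $E$ is constant. On the
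half-cylinder the initial values lie on one side of the support of
$f''$. We may choose $f$ to vanish on that side, and then $E\equiv0$.
In both cases \eqref{E} gives $\nabla u=0$ at all points with elliptic
values. The level set of an elliptic value is then open and closed. It
is empty, since the solution is not constant.

So Lemma \ref{weak} applies everywhere, and $q$ is strictly increasing
on the range of $u$. The trajectories of $\dot x=\pm c$ exist for all
times. If $\xi_\pm$ are the positions at $t=0$ of the two trajectories
through a point, then at this point
\begin{equation}\label{feet}
 2q(u)=r_+(0,\xi_+)-r_-(0,\xi_-).
\end{equation}

\emph{Step 2: some trajectory $x(t)$ is unbounded as $t\to+\infty$.}
Suppose that all are bounded. Along a $\pm$trajectory $\xi_\mp$ is then
monotone and bounded, so $q(u)$ has a limit. Since
$\int^\infty c\,dt<\infty$, the corresponding limit of $u$ is a sonic
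value or an end of $J$. Hence the set $L$ of these limits of $q(u)$ has
countable closure.

Given $\varepsilon>0$, choose an integer $n$ such that $r_\pm(0,\cdot)$
vary by at most $\varepsilon$ on intervals of length $1/n$. Draw the
trajectories of both families from the points $j/n$. Every point can be
joined to one of these curves by a segment $t=\mathrm{const}$ crossing
none of them, and by \eqref{feet} $q(u)$ varies on this segment by at
most $\varepsilon$. Up to translation there are finitely many such
curves. So for large $t$ all values of $q(u(t,\cdot))$ are within
$2\varepsilon$ of $L$.

If $L$ contained two points, the intermediate value theorem would now
put the whole interval between them in the closure of $L$. So $L$ is a
single point, and $q(u)$ converges uniformly. As $u(t,\cdot)$ always
takes the value $\bar u$, we get $u\to\bar u$ uniformly, and
$c(\bar u)=0$. For two $\pm$trajectories $x_1(t),x_2(t)$ of the same
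family we obtain
$$
 \frac d{dt}\int_{x_1}^{x_2}u\,dx=\big[\pm cu-v\big]_{x_1}^{x_2}
 \longrightarrow-\big[r_\pm\big]_{x_1}^{x_2} .
$$
The integral is bounded, so the limit is zero. Thus $r_+$ and $r_-$ are
constant, a contradiction.

\smallskip
\emph{Step 3: the range of $u$.} By reflection we may assume that one
$+$trajectory is unbounded. By periodicity all are. On the cylinder
every $+$trajectory then meets every $-$trajectory infinitely often.
Let $[a_\pm,b_\pm]$ be the range of $r_\pm$. On a $+$trajectory with
$r_+=b_+$, and on a $-$trajectory with $r_-=b_-$, the function $2q(u)$
has the ranges
$$
 \Delta_+=[b_+-b_-,\,b_+-a_-],\qquad \Delta_-=[a_+-b_-,\,b_+-b_-]
$$
respectively. By \eqref{feet}, $\Delta_+\cup\Delta_-$ is the whole range
of $2q(u)$. On the first trajectory $p_+=0$, and on the second $p_-=0$.
The first is unbounded, so $c>0$ along it by Lemma \ref{weak}. The
second meets the first, so $c>0$ along it too. Hence the range of $u$ is
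a compact interval in one hyperbolic phase.

\smallskip
\emph{Step 4: the inflection points.} Assume that $\sigma$ is affine on
no subinterval of this range. If one of the invariants were constant,
$u$ would be constant along the characteristics of the other family.
These would be straight lines which do not cross for $t\ge0$, hence
parallel by periodicity. Then $c(u)$, and so $u$, would be constant.
Thus $a_\pm<b_\pm$. It suffices to prove that $k$, regarded as a
function of $2q(u)$, takes both signs on each of $\Delta_+$ and
$\Delta_-$. We treat $\Delta_+$; the other case is the same.

Fix a $-$characteristic $\gamma_-$, on which $r_-=b$. Let $\gamma_+$ be
the $+$characteristic from $(0,\xi)$, on which $r_+=a$. Let
$0<t_1<t_2<\dots$ be the times at which they meet on the cylinder. We
claim that the integral along $\gamma_+$
$$
 M(\xi)=\int_{t_j}^{t_{j+1}}k\,dt
$$
does not depend on $j$. We use the standard construction of entropies by
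a Goursat problem (see \cite{Se}). On the rectangle
$[a_+,b_+]\times[a_-,b_-]$ the function $c$ is smooth and positive, so
the linear problem
$$
 \frac{\partial A}{\partial r_+}=\frac{\partial c}{\partial r_+}\,\frac{A+B}{2c},
 \quad
 \frac{\partial B}{\partial r_-}=\frac{\partial c}{\partial r_-}\,\frac{A+B}{2c},
 \quad A|_{r_+=a}=k,\quad B|_{r_-=b}=0
$$
has a smooth solution, given by successive approximations. The functions
$\eta=(A+B)/(2c)$ and $\psi=(B-A)/2$ satisfy
$\psi_{r_\pm}=\pm c\,\eta_{r_\pm}$. So $\eta\,dx-\psi\,dt$ is a closed
form on the cylinder. It equals $A\,dt=k\,dt$ on $\gamma_+$ and
$-B\,dt=0$ on $\gamma_-$. The loop which follows $\gamma_+$ from $t_j$
to $t_{j+1}$ and returns along $\gamma_-$ winds once around the
cylinder. This proves the claim.

The function $M$ is continuous, because the intersections are
transversal. If $\gamma_+$ is not neutral, then by \eqref{R}
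$$
 1/z(t_j)=1/z(t_1)+(j-1)M(\xi).
$$
Since $z$ keeps its sign, $p_+(0,\xi)\,M(\xi)\ge0$ for all $\xi$.

Suppose that $k$ does not take both signs on $\Delta_+$. It does not
vanish identically there, so $M$ has one and the same strict sign at all
points where $r_+(0,\cdot)=b_+$, and hence in a neighborhood of the set
of these points. But $r_+(0,\cdot)$ is periodic and non-constant, so its
derivative $p_+$ takes both signs in every such neighborhood. This
contradiction completes the proof of Theorem \ref{zero}. \qed

\end{document}
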